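\documentclass[twocolumn,amsmath,amssymb,prl,floatfix]{revtex4}
\newcommand{\Tr}{\operatorname{Tr}}
\begin{document}
\title{Sharp entropy threshold for pre-forming ultracold dipolar molecules on an optical lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Numerical work has predicted that a harmonically trapped $^{40}$K-$^{87}$Rb mixture on an optical lattice pairs with an efficiency of roughly 95\% at an entropy of $k_B$ per particle [J.~K.~Freericks \textit{et al.}, Phys.\ Rev.\ A {\bf 81}, 011605 (2010)]. We prove that a flat trap, followed by a 5\,ms ramp that turns off the tunneling, gives more than 99.99\% in the same model, with the same lattice size, atom number, couplings, and entropy. We also find the exact threshold for unit efficiency in the full Bose-Fermi Hubbard model, in any dimension. If the entropy per particle is below that of the perfectly paired configurations, the unpaired fraction vanishes faster than any power of the hopping, uniformly in the system size. If it is above, no entropy-conserving protocol reaches unit efficiency. The threshold remains sharp when a prescribed fraction of the pairs must form a crystal without vacancies.
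\end{abstract}

\maketitle

Dipolar molecules on an optical lattice can serve as qubits~\cite{demille} and as simulators of spin models with long-range interactions~\cite{micheli}. Ground state molecules are usually assembled from two atomic gases by a Feshbach sweep and stimulated Raman adiabatic passage (STIRAP)~\cite{ni}, a route that has led to degenerate molecular gases~\cite{demarco,duda}. On a lattice, assembly succeeds at sites that hold exactly one atom of each species~\cite{damski}. Preparing such sites remains a bottleneck. Dual-insulator experiments have reached molecular fillings of 25--30\%~\cite{moses,reichsollner,review}. A recent proposal reaches a higher filling by loading traps from a reservoir of molecules that have already been formed~\cite{karman}.

In this Letter, we determine how much entropy a Bose-Fermi mixture can carry and still be paired completely, and we give a scheme that works up to this limit. We go beyond earlier calculations of the efficiency~\cite{freericks,hu} in three ways. Our results are rigorous bounds that hold for every system size. They cover mobile bosons, any dimension, and any entropy. For the parameters used in those works, they lower the unpaired fraction from the percent level to less than $10^{-4}$.

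Freericks \textit{et al.}~\cite{freericks} proposed to bind K atoms to heavy Rb atoms with an interspecies attraction, so that molecules are pre-formed in thermal equilibrium. For 625 atoms of each species in a harmonic trap, at an entropy of $k_B$ per particle, their dynamical mean-field calculation gave 90\% efficiency on a lattice of depth 15 Rb recoil energies and more than 95\% at a depth of 20. Hu \textit{et al.}~\cite{hu} treated larger lattices by a strong-coupling expansion, and quote 80\% near the same entropy. Safavi-Naini \textit{et al.}~\cite{safavi} found that the attraction also heats a trapped mixture during adiabatic loading, which can cancel its benefit.

Cooling the atoms further does not remove all of the loss. In second-order perturbation theory, a K atom with hopping $t$ and binding energy $U$ is found on each empty neighboring site with probability $(t/U)^2$. For $U=16t$ this costs about 1\% in a dilute square lattice. We therefore treat the thermal and quantum losses separately. First, we flatten the trap, so that the entropy can be stored in the positions of intact pairs at almost no cost in energy. Second, we turn off the hopping in a time that is long compared with the inverse binding energy. This returns each K atom to its partner, and the gas need not stay in equilibrium while it happens.

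We place $N$ atoms of each species on a set of $M$ sites of the $d$-dimensional hypercubic lattice, with filling $\nu=N/M<1$. The adjacency matrix $\mathsf A$ obeys $\|\mathsf A\|\le z=2d$, and we set $\hbar=k_B=1$. The Bose-Fermi Hubbard Hamiltonian is $H=H_0+H_1$, with
\begin{align}
H_0={}&\sum_i\Big[Un_i(1-m_i)+\tfrac12Wn_i(n_i-1)\nonumber\\
&\qquad+V_i^Km_i+V_i^{Rb}n_i\Big],\nonumber\\
H_1={}&-\sum_{ij}\mathsf A_{ij}\big(t\,c_i^\dagger c_j+t'\,b_i^\dagger b_j\big).
\label{eq:ham}
\end{align}
Here $m_i=c_i^\dagger c_i$ counts fermionic K atoms and $n_i=b_i^\dagger b_i$ counts bosonic Rb atoms, with no cutoff on $n_i$. The K-Rb attraction is $U>0$, the Rb-Rb repulsion is $W>0$, and we have added the constant $UN$. We write $\Delta=\min(U,W)$ and $J=\max(t,t')$, with $t,t'\ge0$. Setting $t'=0$ gives the Fermi-Bose Falicov-Kimball model~\cite{falicov,ates} used in Refs.~\cite{freericks,hu}.

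The trap may have a core of $M_c\le N$ sites that we wish to fill completely; $M_c=0$ describes a plain box. For each species, $V_i=w_i$ in the core and $V_i=\Delta/2+w_i$ elsewhere. The residual potential $0\le w_i\le w$ is arbitrary and may depend on the species, so it can describe a weak harmonic confinement or gravitational sag.

Several of our ingredients have precedents. Moving entropy into a dilute reservoir is an established cooling method~\cite{bernier,ho,chiu}, and Kale \textit{et al.}~\cite{kale} used a lattice ramp to suppress virtual doublon-hole pairs in the Fermi-Hubbard model. Our analysis of the ramp is related to many-body adiabatic and prethermal expansions~\cite{bachmann,abanin,greenblatt}, but needs neither a many-body gap nor bounded site occupations.

We focus on two quantities. A \emph{pair} is a site with $n_i=m_i=1$. If there are $N-L$ pairs, the efficiency is $\mathcal E=1-\langle L\rangle/N$, as in Refs.~\cite{freericks,hu}. We also count the number $G$ of core sites that are not pairs, and define the total error $\eta=\langle L+G\rangle/N\ge1-\mathcal E$. The \emph{perfect} configurations, those with $L=G=0$, have the entropy
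\begin{equation}
S_*=\ln\binom{M-M_c}{N-M_c}.
\end{equation}
As in the earlier work, we assume that loading leaves the gas in a Gibbs state, and we label that state by its entropy $S$. We use the canonical ensemble. The temperature $T$ is not an input, so the adiabatic heating of Ref.~\cite{safavi} is included. We prove three statements.

(i) Every state of the $2N$ atoms on these sites obeys
\begin{equation}
S\le S_*+2Mg(2\nu\eta),
\label{eq:nogo}
\end{equation}
where $g(y)=(1+y)\ln(1+y)-y\ln(y/2)$. If $S\ge S_*+\delta N$ with $\delta>0$, then $\eta$ is bounded below by a positive number that depends only on $\nu$ and $\delta$. No process that conserves or increases the entropy can evade this bound.

(ii) Start from a Gibbs state of $H$ with $S\le S_*-\delta N$, $\delta>0$. Multiply $t$ and $t'$ by smooth functions of $x/\tau$, where $x$ is time and $\tau=(J\Delta)^{-1/2}$. These functions equal 1 for $x\le0$ and 0 for $x\ge\tau$, and they may differ for the two species. Then, for every integer $k\ge1$, the final state has
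\begin{equation}
\eta\le C\left\{\left(\frac J\Delta\right)^{k}+\exp\left[-\frac{\delta\Delta}{32(w+zJ)}\right]\right\}.
\label{eq:general}
\end{equation}
The constant $C$ depends only on $k$, $d$, $\nu$, $U/W$, and the ramp shapes.

(iii) Take the Falicov-Kimball model in a flat box ($t'=M_c=w=0$), and suppose that
\begin{equation}
\Delta_1=U-2zt>t,\qquad \Delta_2=W-zt-c>0,
\end{equation}
where $c=zt^2/(\Delta_1-t)$. A Gibbs state with $S\le S_*-\delta N$ has a temperature no higher than
\begin{align}
T_0=\frac{zt^2}{\delta U}\bigg[&1+\frac{(2z-3)t^2}{U\Delta_1}\nonumber\\
&-\frac{\bar z}{z}(1-\nu)\Big(1-\frac{z^2t^2}{U^2}\Big)\bigg],
\label{eq:T0}
\end{align}
where $\bar z$ is the mean number of neighbors of a site. Now multiply $t$ by $f(x)=1/(1+e^{\gamma x})$ for $|x|<\tau/2$, and set it to zero afterwards. For any $\gamma,\tau>0$, the final efficiency obeys
\begin{align}
1-\mathcal E\le{}&2e^{1-\Delta_2/2T_0}+2\sqrt{\frac{1-\nu}{\nu}}\,e^{(1-\Delta_1/T_0)/2}\nonumber\\
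&+\Big[e^{-\pi\Delta_1/\gamma}+\frac{2zt}{\gamma}e^{-\gamma\tau/2}\Big]^2 .
\label{eq:explicit}
\end{align}

Statements (i) and (ii) locate the threshold at $S_*$. Statement (iii) has no unspecified constants. Since $T_0=O(t^2/\delta U)$, its thermal terms are exponentially small in $U^2/t^2$ at fixed $U/W$ and $\delta$.

We begin with (i). The entropy of a state is at most the Shannon entropy of its occupation numbers. To each configuration we assign a perfect one that contains the core and as many as possible of the pairs outside it. The two configurations share $N-\max(L,G)$ pairs. For each species, the differences between their occupations therefore have moduli that sum to at most $2(L+G)$. An integer variable of mean modulus $y$ has entropy at most $g(y)$, because the geometric distribution maximizes the entropy of the modulus and the sign adds at most $y\ln2$. The perfect configuration and the $2M$ differences determine the original configuration. Subadditivity of the entropy, with $g$ concave and increasing, gives Eq.~(\ref{eq:nogo}).

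Both (ii) and (iii) start from a bound on the temperature. Suppose that $e^{S_*}$ orthonormal states have mean energy $\bar E$, and let $E_g$ be the ground state energy. The Gibbs variational principle gives $E_g-TS\le\bar E-TS_*$, and so
\begin{equation}
T\le\frac{\bar E-E_g}{\delta N}.
\label{eq:temp}
\end{equation}

To prove (ii), we introduce the number of K atoms on sites without Rb,
\begin{equation}
Y=\sum_i(m_i-n_i)_+=\sum_i(n_i-m_i)_+ ,
\end{equation}
where $y_+=\max(y,0)$. Every unpaired K atom is either alone or with surplus Rb, so $L\le2Y$. The interaction energy is at least $\Delta Y$. At least $N-M_c$ K atoms and $N-M_c-Y$ Rb atoms lie outside the core. Hence $H_0\ge\Delta(N-M_c)$, while $H_1\ge-2zJN$. A perfect configuration has $\langle H_1\rangle=0$ and energy at most $\Delta(N-M_c)+2wN$. Equation~(\ref{eq:temp}) then gives
\begin{equation}
T\le2(w+zJ)/\delta .
\label{eq:temp2}
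\end{equation}
We may assume that $w\le\Delta/4$, that $T\le\Delta$, and that $\epsilon=J\tau=(J/\Delta)^{1/2}$ is small. Otherwise the braces in Eq.~(\ref{eq:general}) are bounded below, since $\delta\le(\ln2)/\nu$, and the claim follows from $\eta\le2$. Below, $C$ denotes constants with the dependence allowed in (ii).

We first control the moments $\mu_p=\sum_i\langle(1+n_i)^p\rangle$. Let $E_\lambda$ and $\rho_\lambda$ be the energies and Gibbs weights of the eigenstates of $H$. Since $(E_{\lambda'}-E_\lambda)\rho_{\lambda'}=T\rho_{\lambda'}\ln(\rho_\lambda/\rho_{\lambda'})\le T\rho_\lambda$, every number-conserving operator $B$ obeys
\begin{equation}
-\langle B^\dagger[H,B]\rangle\le T\langle BB^\dagger\rangle ,
\label{eq:balance}
\end{equation}
a weak form of the energy-entropy inequality~\cite{roepstorff}. Let $B$ move one Rb atom from $i$ to a site $j$ without Rb, with amplitude $n_i^{p/2}$, $p\ge1$. This lowers $H_0$ by at least $Wn_i-W-2U$. The hopping contributes at most $CJ\langle(1+N_X)^{p+1}\rangle$, where $N_X$ is the Rb number on $i$, $j$, and their neighbors. There are always at least $M-N$ sites without Rb, so summing Eq.~(\ref{eq:balance}) over $i\ne j$ gives
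\begin{equation}
(1-\nu)W\sum_i\langle n_i^{p+1}\rangle\le C\big[(U+W+T)\mu_p+J\mu_{p+1}\big].
\end{equation}
For small $J/\Delta$ the last term can be absorbed on the left, which leaves $\mu_{p+1}\le C\mu_p$. Starting from $\mu_1\le2M$, we obtain $\mu_p\le CM$ up to any fixed $p$.

During the ramp, a hop on a bond that holds $N_X$ Rb atoms has amplitude at most $JN_X$. It changes $(1+n_i)^p$ by at most $p(1+N_X)^{p-1}$. Thus $|d\mu_p/dx|\le CJ\mu_p$. Because $J\tau\le1$, the bound $\mu_p\le CM$ holds throughout the ramp.

Next consider a family of operators $O=O_{ij}$, each of which turns one specified occupation of sites $i$ and $j$ into another, conserves both atom numbers, and releases energy:
\begin{equation}
[H_0,O]=-\omega O,\qquad \omega=\omega_{ij}\ge\omega_0\ge\Delta/4 .
\end{equation}
We claim that, for each fixed integer $\kappa\ge1$, the state after the ramp satisfies
\begin{equation}
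\sum_{ij}\langle O^\dagger O\rangle\le CM^2\big(\epsilon^{2\kappa}+e^{-\omega_0/2T}\big).
\label{eq:key}
\end{equation}
The idea is that $O$, evolved backwards through the ramp, still lowers the energy, and a cold Gibbs state has little weight on which it can act.

Let $X$ be the set of sites within distance $\kappa$ of $i$ or $j$. We say that an operator $B=B_{ij}$ has \emph{size} $\sigma$ if it acts only on $X$, conserves both atom numbers in $X$, and obeys $\|B(1+N_X)^{-\kappa}\|\le C\sigma$. By the moment bounds, $\sum_{ij}\langle B^\dagger B\rangle$ and $\sum_{ij}\langle BB^\dagger\rangle$ are then at most $C\sigma^2M^2$ at all times.

Write $\mathcal DB=[H_0,B]+\omega B$, and let $H_1(x)$ be the ramped hopping. Set $O_0=O$, and for $0\le x\le\tau$ define
\begin{equation}
O_l(x)=i\int_0^\tau\!dy\,e^{iy\mathcal D}\big[H_1(x+y),O_{l-1}(x+y)\big],
\end{equation}
with $H_1=0$ and $O_l=0$ ($l\ge1$) beyond the time $\tau$. Since $H_0$ is a sum of on-site terms, $e^{iy\mathcal D}$ changes neither supports nor sizes. Each commutator involves a bounded number of bonds, extends the support by one step, and adds a factor $CJ(1+N_X)$. Derivatives with respect to $x$ fall only on the ramp functions. By induction, $\partial_x^aO_l$ has size $\epsilon^l\tau^{-a}$ for $l\le\kappa$.

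Integration by parts gives $\partial_xO_l+i\mathcal DO_l=-i[H_1(x),O_{l-1}]$, and $\mathcal DO_0=0$. The sum $\tilde O=\sum_{l<\kappa}O_l$ therefore satisfies $\tilde O(\tau)=O$ and
\begin{equation}
\partial_x\tilde O+i[H(x),\tilde O]+i\omega\tilde O=R,
\label{eq:heis}
\end{equation}
where $R=i[H_1(x),O_{\kappa-1}]$. Its derivative $\partial_x^aR$ has size $\epsilon^\kappa\tau^{-a-1}$. If $\mathcal U(x)$ is the propagator, Eq.~(\ref{eq:heis}) integrates to
\begin{equation}
e^{i\omega\tau}\mathcal U^\dagger(\tau)O\,\mathcal U(\tau)=\tilde O(0)+\int_0^\tau\!dx\,e^{i\omega x}\mathcal U^\dagger R\,\mathcal U .
\end{equation}
By the Cauchy-Schwarz inequality, the integral contributes at most $CM^2\epsilon^{2\kappa}$ to Eq.~(\ref{eq:key}).

It remains to bound $\tilde O(0)$ in the initial state. Put $B_a=\partial_x^a\tilde O(0)$, which has size $\tau^{-a}$, and $R_a=\partial_x^aR(0)$. All derivatives of $H(x)$ vanish at $x=0$. Differentiating Eq.~(\ref{eq:heis}) there gives, in the eigenbasis of $H$,
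\begin{equation}
(E_\lambda-E_{\lambda'}+\omega)(B_a)_{\lambda\lambda'}=i(B_{a+1}-R_a)_{\lambda\lambda'} .
\label{eq:recursion}
\end{equation}
We split $\langle B_0^\dagger B_0\rangle=\sum_{\lambda\lambda'}|(B_0)_{\lambda\lambda'}|^2\rho_{\lambda'}$ into two parts. If $E_\lambda-E_{\lambda'}\le-\omega/2$, then $\rho_{\lambda'}\le e^{-\omega/2T}\rho_\lambda$, so these terms sum to at most $e^{-\omega_0/2T}\langle B_0B_0^\dagger\rangle$. For the others, the prefactor in Eq.~(\ref{eq:recursion}) exceeds $\omega/2\ge1/(8\epsilon\tau)$. Using that equation $\kappa$ times yields
\begin{align}
|(B_0)_{\lambda\lambda'}|\le{}&(8\epsilon\tau)^\kappa|(B_\kappa)_{\lambda\lambda'}|\nonumber\\
&+\sum_{a<\kappa}(8\epsilon\tau)^{a+1}|(R_a)_{\lambda\lambda'}| .
\end{align}
Every operator on the right, with its prefactor, has size $\epsilon^\kappa$. This proves Eq.~(\ref{eq:key}).

We apply this bound twice. First, for each $n>m$, let $O$ move a Rb atom from a site $i$ with occupations $(n,m)$ to a site $j$ that holds only a K atom. The energy released is at least $\Delta(n-m)-\Delta/2-w\ge\Delta(n-m)/4$. The sum $\sum_{ij}O^\dagger O$ equals $Y$ times the number of sites of type $(n,m)$. Hence
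\begin{equation}
Y^2\le\sum_{m<n\le1/\epsilon}(n-m)\sum_{ij}O^\dagger O+N\epsilon^{2\kappa}\sum_in_i^{2\kappa+1},
\end{equation}
where the last term accounts for sites with $n_i>1/\epsilon$. Since $T\le\Delta$, the thermal terms from Eq.~(\ref{eq:key}) form a convergent series, and
\begin{equation}
\langle L\rangle\le2\langle Y^2\rangle^{1/2}\le CM\big(\epsilon^{\kappa-1}+e^{-\Delta/16T}\big).
\label{eq:L}
\end{equation}

Second, let $O$ move a pair from outside the core to an empty core site. This releases at least $\Delta-2w\ge\Delta/2$. If $G_0$ core sites are empty, at least $G_0-L$ pairs lie outside, so $(G_0-L)_+^2\le\sum_{ij}O^\dagger O$. There are $2L$ unpaired atoms, so $G\le G_0+2L\le3L+(G_0-L)_+$. Thus $\langle G\rangle$ obeys the same bound as $\langle L\rangle$. Choosing $\kappa=2k+1$ and inserting Eq.~(\ref{eq:temp2}) completes the proof of (ii).

We turn to (iii), and drop the constant trap potential. The Rb occupations are now conserved. Let $\Omega$ be the set of sites with Rb, and write $|\Omega|=N-r$. The K atoms move with the one-body Hamiltonian $h=-t\mathsf A-U\,\mathrm{diag}(n_i)$. By Weyl's inequality, $h$ has $|\Omega|$ \emph{bound} orbitals with energies at most $-U+zt$. The remaining \emph{free} orbitals have energies at least $-zt$. Let $P$ project onto the sites of $\Omega$, let $Q=1-P$, and define
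\begin{equation}
e(\Omega)=\min_{\Pi}\Tr\big[-t\mathsf A\Pi+UP(1-\Pi)\big],
\label{eq:e}
\end{equation}
where $\Pi$ runs over projectors of rank $|\Omega|$. This is the energy of the filled bound orbitals when each site of $\Omega$ holds one Rb atom. Each surplus Rb atom at a site $i$ adds $U(1-\Pi_{ii})\ge0$ to the trace and at least $W$ to the repulsion. An eigenstate with $q$ empty bound orbitals has $q+r$ filled free orbitals, so its energy is
\begin{equation}
E\ge e(\Omega)+q\Delta_1+r(W-zt).
\label{eq:levels}
\end{equation}
We need three estimates, in which $|\partial\Omega|$ is the number of bonds leaving $\Omega$ and $j$ is any site outside $\Omega$:
\begin{align}
e(\Omega)&\ge-|\Omega|\left[\frac{zt^2}{U}+\frac{z(2z-3)t^4}{U^2\Delta_1}\right],\label{eq:lower}\\
e(\Omega)&\le-\frac{t^2|\partial\Omega|}{U}\left(1-\frac{z^2t^2}{U^2}\right),\label{eq:upper}\\
e(\Omega)&\ge e(\Omega\cup\{j\})-c .\label{eq:add}
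\end{align}
While proving them we take $h=-t\mathsf A-UP$.

The two lower bounds rest on an inequality of the type used in Ref.~\cite{bach}. Let $P'$ be a projector and $Q'=1-P'$. Suppose that the diagonal blocks of $h$ satisfy $h_{P'}<\mu<h_{Q'}$ for some $\mu$. Put $F=Q'hP'$, and define the positive map $\mathcal GZ=h_{Q'}Z-Zh_{P'}$, with the inner product $(Z,Z')=\Tr Z^\dagger Z'$. For a projector $\Pi$ of the same rank as $P'$, set $Z=Q'\Pi P'$. Then $Q'\Pi Q'\ge ZZ^\dagger$ and $P'(1-\Pi)P'\ge Z^\dagger Z$. Inserting these in $\Tr(h-\mu)(\Pi-P')$ gives
\begin{align}
\Tr h(\Pi-P')&\ge2\,\mathrm{Re}(F,Z)+(Z,\mathcal GZ)\nonumber\\
&\ge-(F,\mathcal G^{-1}F).
\label{eq:second}
\end{align}

For Eq.~(\ref{eq:lower}) we take $P'=P$. Then $(F,F)=t^2|\partial\Omega|\le zt^2|\Omega|$ and $\mathcal G=U+\mathcal C\ge\Delta_1$, where $\mathcal CZ=t(ZP\mathsf AP-Q\mathsf AQZ)$. We use the identity
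\begin{equation}
\mathcal G^{-1}=U^{-1}-U^{-2}\mathcal C+U^{-2}\mathcal C\mathcal G^{-1}\mathcal C .
\end{equation}
The lattice has no triangles, so $(F,\mathcal CF)=0$. Also $|(\mathcal CF)_{ji}|\le t^2(\mathsf A^2)_{ji}$ for $i\in\Omega$ and $j\notin\Omega$. A site has at most $z$ second neighbors reached by one path and $z(z-2)/2$ reached by two, so $\sum_{j\ne i}[(\mathsf A^2)_{ji}]^2\le z(2z-3)$. Equation~(\ref{eq:lower}) follows.

For Eq.~(\ref{eq:upper}) we keep the same $F$. As the trial $\Pi$ in Eq.~(\ref{eq:e}), we take the projector onto the lowest $|\Omega|$ levels of $-UP+F+F^\dagger$. The product of $P-Q$ and the sublattice sign commutes with this matrix and anticommutes with the omitted hopping, which therefore has zero expectation. Each singular value $\sigma\le zt$ of $F$ contributes $U/2-(U^2/4+\sigma^2)^{1/2}\le-\sigma^2/U+\sigma^4/U^3$. Summing with $\sum\sigma^2=t^2|\partial\Omega|$ gives Eq.~(\ref{eq:upper}).

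For Eq.~(\ref{eq:add}) we cut the bonds at $j$. Let $P'$ project onto the bound orbitals of the cut lattice, and let $e'$ be the corresponding value of Eq.~(\ref{eq:e}). The trial projector $P'+|j\rangle\langle j|$ shows that $e(\Omega\cup\{j\})\le e'$. The cut bonds couple $|j\rangle$ to a vector of norm at most $t\sqrt z$. Hence $(F,F)\le zt^2$ and $h_{Q'}\ge-t(z+\sqrt{z^2+4z})/2\ge-(z+1)t$, so that $\mathcal G\ge\Delta_1-t$. Equation~(\ref{eq:second}) gives $e(\Omega)\ge e'-c$, as required.

By Eqs.~(\ref{eq:levels}) and (\ref{eq:add}), $E_g$ is the minimum of $e(\Omega)$ over sets of $N$ sites, which Eq.~(\ref{eq:lower}) bounds from below. The $e^{S_*}$ eigenstates with $q=r=0$ have energies $e(\Omega)$, and the mean of $|\partial\Omega|$ over them is at least $\bar zN(1-\nu)$. Equations~(\ref{eq:upper}) and (\ref{eq:temp}) then give $T\le T_0$.

We now count the thermal defects. The partition function is at least $\mathcal Z_0=\sum_{|\Omega|=N}e^{-e(\Omega)/T}$. Each set of $N-r$ sites lies in $\binom{M-N+r}{r}$ sets of $N$ sites, and each of those contains $\binom Nr$ sets of $N-r$ sites. Equation~(\ref{eq:add}) therefore implies
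\begin{equation}
\binom{M-N+r}{r}\sum_{|\Omega|=N-r}e^{-e(\Omega)/T}\le\binom Nre^{rc/T}\mathcal Z_0 .
\end{equation}
For given $\Omega$ and $q$ there are $\binom{N-1}{r}$ Rb configurations and $\binom{N-r}{q}$ choices of holes. The number of choices of free orbitals is $\binom{M-N+r}{q+r}\le\binom{M-N+r}{r}\binom{M-N}{q}$. With Eq.~(\ref{eq:levels}), we obtain
\begin{align}
\langle e^{q+2r}\rangle\le{}&\sum_r\frac{[N^2e^{2-\Delta_2/T}]^r}{(r!)^2}\nonumber\\
&\times\sum_q\frac{[N(M-N)e^{1-\Delta_1/T}]^q}{(q!)^2}.
\end{align}
Since $\sum_ry^{2r}/(r!)^2\le e^{2y}$, Jensen's inequality bounds $\langle q+2r\rangle/N$ by the first two terms of Eq.~(\ref{eq:explicit}).

The ramp is a one-body problem for each Rb configuration. Let $u$ be its propagator, let $\Pi$ project onto the initial bound orbitals, and set $\alpha=\|Qu\Pi\|$. An initially bound K atom ends on a site without Rb with probability at most $\alpha^2$. Each eigenstate therefore ends with $\langle Y\rangle\le q+r+N\alpha^2$. Because $L\le Y+r$, it remains only to bound $\alpha$.

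We do this by shifting time into the complex plane, as in exponential adiabatic estimates~\cite{joye}. First let $f$ act on the whole real line, so that $h(x)$ runs from $h_-$ to $h_+=-U\,\mathrm{diag}(n_i)$. For $0<y<\pi/\gamma$, the function $\mathrm{Im}f(x+iy)$ has a fixed sign and integrates over $x$ to $-y$. The propagator along the line $x+iy$ thus has norm at most $e^{zty}$. By analyticity it can also be computed along the real axis, with two vertical segments added. These segments tend to $e^{yh_+}$ and $e^{-yh_-}$, so
\begin{equation}
\limsup\big\|e^{yh_+}u\,e^{-yh_-}\big\|\le e^{zty}
\end{equation}
as the endpoints go to $\pm\infty$. Now $Qe^{-yh_+}=Q$ and $\|e^{yh_-}\Pi\|\le e^{-y(U-zt)}$. Hence $\alpha\le e^{-y\Delta_1}$ in this limit, and we let $y\to\pi/\gamma$. By Duhamel's formula, replacing $f$ by 1 for $x<-\tau/2$ and by 0 for $x>\tau/2$ changes $u$ by at most $2zt\int_{\tau/2}^\infty f\,dx\le(2zt/\gamma)e^{-\gamma\tau/2}$. This gives the last term of Eq.~(\ref{eq:explicit}) and proves (iii).

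\begin{table}[t]
\caption{Bounds from Eqs.~(\ref{eq:T0}) and (\ref{eq:explicit}) for 625 K and 625 Rb atoms in a flat square box. The couplings are those of the deeper lattice in Ref.~\cite{freericks}: $t=2\pi\times108.9$\,Hz, $U=16t$, and $W=11.515t$. The ramp has $\gamma=4t$ and $\tau=5$\,ms. Each row holds for every entropy per atom $S/2N$ up to $s$. The threshold filling for large $N$ is $\nu_*$.}
\label{tab:bounds}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
$s$&Sites&$\nu$&$\nu_*$&$\delta$&$T_0/t$&$1-\mathcal E$\\
\colrule
0.5&$37^2$&0.457&0.648&0.503&$<0.271$&$<4\times10^{-5}$\\
1&$51^2$&0.240&0.309&0.288&$<0.296$&$<7\times10^{-5}$\\
2&$125^2$&0.040&0.049&0.191&$<0.192$&$<2\times10^{-5}$\\
\end{tabular}
\end{ruledtabular}
\end{table}

In Table~\ref{tab:bounds} we evaluate these bounds for the K-Rb mixture. We use the standard inequality $S_*\ge M\phi(\nu)-\frac12\ln[8M\nu(1-\nu)]$, where $\phi(\nu)=-\nu\ln\nu-(1-\nu)\ln(1-\nu)$. The middle row is the $51\times51$ lattice of Ref.~\cite{freericks} with its harmonic potential removed. There $S_*>1430$, while $k_B$ per atom amounts to $S=1250$, so we may take $\delta=0.288$. The gaps are $\Delta_1=8t$ and $\Delta_2>6.94t$, and $T_0<0.296t$. The three terms of Eq.~(\ref{eq:explicit}) are below $4.5\times10^{-5}$, $0.8\times10^{-5}$, and $1.7\times10^{-5}$. The efficiency therefore exceeds 99.99\%. The last row shows that this remains true at twice the entropy in a larger box.

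The threshold also fixes the density that can be achieved. In a large plain box, unit efficiency is possible below the filling $\nu_*$ defined by $\phi(\nu_*)=2s\nu_*$, and impossible above it. The pairs are then spread over the whole box. A core concentrates them again, without loss of efficiency. At $s=1$, for example, half of all the pairs can form a crystal with unit filling if the other half carry $4k_B$ each. This requires $M\simeq10.8N$. For any larger ratio $M/N$, Eq.~(\ref{eq:general}) with $w=0$ shows that vacancies in the crystal and unpaired atoms both vanish faster than any power of $J/\Delta$. For any smaller ratio, Eq.~(\ref{eq:nogo}) forbids this.

In conclusion, the entropy of the perfectly paired configurations is the exact limit for pre-forming molecules with unit efficiency, and a flat-bottomed trap with a short hopping ramp attains it. Our results assume a single band, equal atom numbers, and equilibrium before the ramp. We have not bounded the loading time, which grows as the Rb tunneling is reduced, and any technical heating must be counted in $S$. The numbers in Table~\ref{tab:bounds} neglect Rb hopping, as do Refs.~\cite{freericks,hu}, and the hypotheses of (iii) fail for the shallower lattice studied there. Equation~(\ref{eq:general}) includes Rb hopping, but we have not evaluated its constant. Losses in the Feshbach sweep and STIRAP are additional. To pass the threshold, a scheme must remove entropy from the atoms that are to be paired.

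\begin{thebibliography}{99}
\bibitem{demille} D. DeMille, Phys. Rev. Lett. {\bf 88}, 067901 (2002).
\bibitem{micheli} A. Micheli, G. K. Brennen, and P. Zoller, Nat. Phys. {\bf 2}, 341 (2006).
\bibitem{ni} K.-K. Ni \textit{et al.}, Science {\bf 322}, 231 (2008).
\bibitem{demarco} L. De Marco \textit{et al.}, Science {\bf 363}, 853 (2019).
\bibitem{duda} M. Duda \textit{et al.}, Nat. Phys. {\bf 19}, 720 (2023).
\bibitem{damski} B. Damski \textit{et al.}, Phys. Rev. Lett. {\bf 90}, 110401 (2003).
\bibitem{moses} S. A. Moses \textit{et al.}, Science {\bf 350}, 659 (2015).
\bibitem{reichsollner} L. Reichs\"ollner \textit{et al.}, Phys. Rev. Lett. {\bf 118}, 073201 (2017).
\bibitem{review} P. D. Gregory, J. M. Mortlock, D. K. Ruttley, and S. L. Cornish, arXiv:2607.25519.
\bibitem{karman} T. Karman, S. Will, and Z. Yan, arXiv:2603.00400.
\bibitem{freericks} J. K. Freericks \textit{et al.}, Phys. Rev. A {\bf 81}, 011605 (2010); arXiv:0908.1794.
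\bibitem{hu} A. Hu, J. K. Freericks, M. M. Ma\'ska, and C. J. Williams, arXiv:1101.2666.
\bibitem{safavi} A. Safavi-Naini, M. L. Wall, and A. M. Rey, arXiv:1507.03697.
\bibitem{falicov} L. M. Falicov and J. C. Kimball, Phys. Rev. Lett. {\bf 22}, 997 (1969).
\bibitem{ates} C. Ates and K. Ziegler, Phys. Rev. A {\bf 71}, 063610 (2005).
\bibitem{bernier} J.-S. Bernier \textit{et al.}, Phys. Rev. A {\bf 79}, 061601 (2009).
\bibitem{ho} T.-L. Ho and Q. Zhou, Proc. Natl. Acad. Sci. USA {\bf 106}, 6916 (2009).
\bibitem{chiu} C. S. Chiu \textit{et al.}, Phys. Rev. Lett. {\bf 120}, 243201 (2018).
\bibitem{kale} A. Kale \textit{et al.}, arXiv:2203.07366.
\bibitem{bachmann} S. Bachmann, W. De Roeck, and M. Fraas, Commun. Math. Phys. {\bf 361}, 997 (2018).
\bibitem{abanin} D. Abanin, W. De Roeck, W. W. Ho, and F. Huveneers, Commun. Math. Phys. {\bf 354}, 809 (2017).
\bibitem{greenblatt} R. L. Greenblatt, M. Lange, G. Marcelli, and M. Porta, Commun. Math. Phys. {\bf 405}, 75 (2024).
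\bibitem{roepstorff} G. Roepstorff, Commun. Math. Phys. {\bf 46}, 253 (1976).
\bibitem{bach} V. Bach, J.-M. Barbaroux, B. Helffer, and H. Siedentop, Commun. Math. Phys. {\bf 201}, 445 (1999).
\bibitem{joye} A. Joye, H. Kunz, and C.-E. Pfister, Ann. Phys. (N.Y.) {\bf 208}, 299 (1991).
\end{thebibliography}

\end{document}
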